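\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Exactly thermal unitary qubit transport model\\ for black hole evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broda has given a unitary toy model which starts from fermionic Hawking pairs and moves all qubits out of a black hole, but its final radiation is not in Hawking's state. We construct a model with the same pairs and the same empty final interior, in which macroscopic parts of the radiation are exactly in Hawking's state for every initial state of the black hole. We also determine, to leading order, how many qubits any such model can transport. The answer involves three R\'enyi entropies and is in general strictly below the entropic Singleton bound, which governs approximate thermality.
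\end{abstract}

\section{Introduction}

According to Hawking's calculation \cite{Hawking}, a black hole emits uncorrelated thermal modes, whereas unitarity requires the complete radiation to remember the initial state (for reviews see \cite{Harlow,Marolf}). Toy qubit models \cite{Mathur,Giddings,Avery} allow one to ask precisely how far these two demands can be met together.

Building on the work of Osuga and Page \cite{OP}, Broda \cite{Broda} has proposed a transport model with the following properties: (\emph{i}) the initial pairs are in fermionic Hawking states; (\emph{ii}) an explicit unitary operator moves all information outside and leaves the interior in the vacuum; however, (\emph{iii}) the final radiation simply takes over the initial black hole state, so in general not even one of its modes is thermal. Later qubit models incorporate pair creation \cite{Broda2}, or study causality and firewalls \cite{Broda3,Ballav,Lu}.

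Thermality of pure radiation has been approached from other directions. For maximally mixed modes it holds approximately in random states \cite{Page}, and exactly in $k$-uniform states and codes \cite{Feng,Shi}. At finite temperature, Aurell et al.\ \cite{Aurell} study pure Gaussian states whose single modes are exactly thermal, but mutually correlated. Recently, Venkatesh et al.\ \cite{Venkatesh} have shown that random finite-temperature codes attain the entropic Singleton bound \cite{Cerf,Grassl}, with an error which vanishes asymptotically. To our knowledge, the corresponding problem without error has not been solved.

Here we solve it for fermionic Hawking modes collected in a subextensive number of time windows. Our model keeps Broda's properties (\emph{i}) and (\emph{ii}), and has three further ones: (\emph{a}) any such collection, up to a finite fraction of all modes, is \emph{exactly} in Hawking's state, whatever the initial state of the black hole; (\emph{b}) this fraction is asymptotically optimal, by a new bound which is stronger than the entropic Singleton bound; (\emph{c}) larger collections remain approximately thermal up to the Singleton bound, and a Page curve follows.

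As in \cite{OP,Broda}, the black hole qubits are $a_1,\ldots,a_n$, and the infalling and outgoing qubits are $b_i$ and $c_i$, with $i=1,\ldots,N$ in order of emission. We do not assume $N=n$. The symbol $\log$ means $\log_2$.

\section{The model}

The $i$th pair is created in the state
\begin{equation}
\ket{H(\Omega_i)}=\cos\Omega_i\ket{0}_{b_i}\ket{0}_{c_i}+\sin\Omega_i\ket{1}_{b_i}\ket{1}_{c_i},\qquad 0<\Omega_i<\pi/2 .
\label{eq:H}
\end{equation}
We consider processes of the form
\begin{equation}
\sum_{q\in\{0,1\}^n}A_q\ket{q}_a\prod_{i=1}^N\ket{H(\Omega_i)}\;\longmapsto\;\ket{0}_a\ket{0}_b\sum_q A_q\,V\ket{q},
\label{eq:process}
\end{equation}
where $V$ is an isometry from $n$ qubits to the $N$ outgoing modes. Broda's model is the case $N=n$, $V=I$.

Hawking's probability of the occupation numbers $x\in\{0,1\}^N$ is $p(x)=\prod_ip_i(x_i)$, with $p_i(0)=\cos^2\Omega_i$ and $p_i(1)=\sin^2\Omega_i$. For a set $X$ of modes, let $X^c$ be its complement, $x_X$ the restriction of $x$, and $p(x_X)$ the marginal probability. Hawking's state of these modes is $\tau_X=\sum_{x_X}p(x_X)\ket{x_X}\bra{x_X}$. Its R\'enyi entropies of orders $0$, $1$ and $\infty$ are additive in $X$, and equal
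\[
|X|\;\ge\;S(X)=-\Tr\tau_X\log\tau_X\;\ge\;S_\infty(X)=-\log\|\tau_X\| .
\]
We write $S_{\rm rad}=S(\{1,\ldots,N\})$.

We call $V$ \emph{thermal on} $X$ if
\begin{equation}
V^\dagger\mathcal{O}V=\Tr(\tau_X\mathcal{O})\,I\quad\text{for every operator $\mathcal{O}$ on the modes in $X$.}
\label{eq:thermal}
\end{equation}
Equivalently, for every initial state of the black hole and a reference system $R$, the final state satisfies $\rho_{RX}=\rho_R\otimes\tau_X$. If one only has $\|\rho_{RX}-\rho_R\otimes\tau_X\|_1\le\varepsilon$ for all initial states, we call $V$ $\varepsilon$-\emph{thermal on} $X$.

To specify the admissible observations, divide the modes arbitrarily into $L$ bins, for example by emission time. Let $\F$ be any nonempty family of unions of bins which is closed under the removal of a bin. Define
\begin{equation}
\begin{aligned}
D(X,Y)&=S(Y^c)-S(Y)-\bigl[\,|X\cap Y|-S(X\cap Y)\bigr]-\bigl[S(X\setminus Y)-S_\infty(X\setminus Y)\bigr],\\
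C(\F)&=\min_{X,Y\in\F}D(X,Y).
\end{aligned}
\label{eq:D}
\end{equation}
Both brackets are nonnegative. Finally, put $J=-\log\min_xp(x)$.

\begin{theorem}\label{thm:exist}
Let $\Lambda\ge L+\log J$, and let the integer $n\ge0$ satisfy
\begin{equation}
n':=n+16\sqrt{N\Lambda}\;\le\;C(\F).
\label{eq:hyp}
\end{equation}
Then there is an isometry $V$, preserving fermion parity, which is thermal on every $X\in\F$. The same $V$ is $2^{-\Lambda}$-thermal on every union of bins $Y$ with $S(Y^c)-S(Y)\ge n'$.
\end{theorem}

\begin{theorem}\label{thm:bound}
Let $X$ and $Y$ be any sets of modes. If an isometry $V$ is thermal on $Y$, and on $X\cup\{i\}$ for every $i$, then $n\le D(X,Y)$.
\end{theorem}

For $X=\emptyset$, Theorem \ref{thm:bound} is the entropic Singleton bound $n\le S(Y^c)-S(Y)$. The brackets in (\ref{eq:D}) are the additional cost of exactness. The theorems match to leading order for general angles (Section \ref{sec:opt}), and they take a simple form for stationary emission.

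\begin{corollary}
Let the $\Omega_i$ form a fixed periodic sequence, and let $s$ and $s_\infty$ be the mean values of $S$ and $S_\infty$ per mode. Let $1\le\ell\le N$ and $2\le k\le N$, and put
\begin{equation}
\kappa=\max\{1+s,\;3s-s_\infty\}.
\end{equation}
Require $V$ to be thermal on every union of at most $k$ intervals which contains at most $\ell$ modes. Such a $V$ exists if $n\le sN-\kappa\ell-O(k^{1/3}N^{2/3})$, and only if $n\le sN-\kappa\ell+O(1)$. The constants depend only on the sequence of angles.
\end{corollary}

Thus, for $k=o(N)$ and $n/N$ bounded away from $s$ from below, the largest exactly thermal and approximately thermal collections contain, up to $o(N)$,
\begin{equation}
\ell_{\rm exact}=\frac{sN-n}{\max\{1+s,\;3s-s_\infty\}}\qquad\text{and}\qquad\ell_{\rm approx}=\frac{sN-n}{2s}
\label{eq:times}
\end{equation}
modes, respectively. The second value is the one found in \cite{Venkatesh}. The first is strictly smaller unless all $\Omega_i=\pi/4$. For $n=0$, where $\ell_{\rm approx}=N/2$ is the Page time, one has $\ell_{\rm exact}\approx0.40N$ at $\sin^2\Omega_i=1/4$, and $\ell_{\rm exact}\approx0.075N$ at $\sin^2\Omega_i=1/100$. An extensive numerator in (\ref{eq:times}) is physically natural, since the entropy of Hawking radiation exceeds the Bekenstein--Hawking entropy by a constant factor \cite{Zurek}.

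\section{Unitarity}\label{sec:unit}

We first show that, for any isometry $V$, the process (\ref{eq:process}) is performed by a product $U=U_N\cdots U_1$ of unitary operators. The factor $U_i$ acts only on $c_i$ and on the interior qubits $a_1,\ldots,a_n,b_1,\ldots,b_i$, so a mode is never touched after it has left. This is the usual sequential generation of a state (cf.\ \cite{Schon}).

Let $\ket{\Phi}=2^{-n/2}\sum_q\ket{q}_RV\ket{q}$, and let $\rho_i$ be its reduction to $Rc_1\cdots c_i$. We choose a purification $\ket{\Phi_i}$ of $\rho_i$ by the $n+i$ interior qubits. For $n+2i\le N$, take
\begin{equation}
\ket{\Phi_i}=\sum_{q}\sum_{y\in\{0,1\}^i}\bigl(\sqrt{\rho_i}\,\ket{q}_R\ket{y}_{c}\bigr)\ket{q}_a\ket{y}_{b}.
\label{eq:purif}
\end{equation}
For $n+2i>N$, take $\ket{\Phi}$ itself, with $c_N,c_{N-1},\ldots,c_{i+1}$ stored in the first $N-i$ interior qubits and the other interior qubits empty.

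Both $\ket{\Phi_{i-1}}\ket{H(\Omega_i)}$ and $\ket{\Phi_i}$ purify $\rho_{i-1}=\sum_j\lambda_j\ket{j}\bra{j}$, where $\lambda_j>0$. They therefore equal $\sum_j\sqrt{\lambda_j}\ket{j}\ket{E_j}$ and $\sum_j\sqrt{\lambda_j}\ket{j}|E'_j\rangle$, for two orthonormal systems in the space of $c_i$ and the interior. Complete these systems to bases and set, as in \cite{Broda},
\begin{equation}
U_i=\sum_j|E'_j\rangle\langle E_j| .
\end{equation}
Then $U\ket{\Phi_0}\prod_i\ket{H(\Omega_i)}=\ket{\Phi}\ket{0}_a\ket{0}_b$. Projecting $R$ on $\ket{q}$ gives (\ref{eq:process}). If $V$ preserves parity, all $\ket{\Phi_i}$ are even. The bases can then be matched within parity sectors, so that each $U_i$ preserves parity.

Suppose that $V$ is thermal on the first $\ell$ modes. Then $\rho_i=2^{-n}I\otimes\tau_{\{1,\ldots,i\}}$ for $i\le\ell$, and comparison of ranks gives $n+2\ell\le N$. Hence (\ref{eq:purif}) is the untouched product of Hawking pairs with $\ket{\Phi_0}$, and we can take
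\[
U_1=\cdots=U_\ell=I .
\]
The first stage of evaporation is thus purely semiclassical. In the last stage, $n+2(i-1)>N$, one can take for $U_i$ Broda's three-qubit process, which moves one interior qubit to $c_i$ and leaves the vacuum behind.

\section{Thermality}\label{sec:therm}

We now prove Theorem \ref{thm:exist}. The isometry will be
\begin{equation}
V\ket{q}=\sum_x\sqrt{u_q(x)\,p(x)}\,\ket{x},
\label{eq:V}
\end{equation}
where the functions $u_q\ge0$ have such sparse supports that all off-diagonal terms in (\ref{eq:thermal}) vanish. Building quantum codes from weighted classical codes in this way goes back to Knill, Laflamme and Viola \cite{KLV} (see also \cite{MO,EAB}). Their argument makes the marginals of different code states equal, whereas we must also prescribe these marginals, at the optimal rate. We sample the supports with weights of the kind used in least-squares approximation \cite{CM}, reduce the error by an iteration modelled on Gross's golfing scheme \cite{Gross}, and remove the remainder by solving a linear system.

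Since $n'\le D(\emptyset,\emptyset)\le N\le J$, the hypothesis (\ref{eq:hyp}) implies $J\ge N\ge256\Lambda$, $\sqrt{N\Lambda}\ge16\Lambda$ and $\Lambda\ge L+8$. We fix
\begin{equation}
\Delta=7\sqrt{N\Lambda},\qquad\eta=2^{-5\Lambda},\qquad\delta=2^{-12\Lambda},\qquad M=2^{13\Lambda},\qquad T=\lfloor J\rfloor\le2^{\Lambda-L}.
\end{equation}
In this section all sets of modes are unions of bins. The family $\F'=\{Y:D(\emptyset,Y)\ge n'\}$ contains $\F$.

\paragraph{Typical configurations.}
For $X\in\F$, let $G_X$ be the set of $x$ such that $|\log p(x_Z)+S(Z)|\le\Delta$ for all $Z\subset X^c$. This condition leaves $x_X$ free, which is necessary because even the rarest outcomes on $X$ must be reproduced.

Consider one mode, with smaller probability $r\le1/2$, and put $\lambda=\ln[(1-r)/r]$, so that $r\le e^{-\lambda}$. For $|\theta|\le1/2$, the cumulant generating function of the centered variable $-\ln p_i(x_i)$ is at most
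\[
r(e^{\theta\lambda}-1-\theta\lambda)\le\tfrac12\theta^2\lambda^2e^{-\lambda/2}\le1.1\,\theta^2 .
\]
Chernoff's bound with $\theta=\pm\Delta\ln2/(2.2N)$, summed over $Z$, gives
\begin{equation}
1-p(G_X)\le2^{L+1}\exp\Bigl[-\frac{(\Delta\ln2)^2}{4.4N}\Bigr]\le2^{L+1-7\Lambda}\le\eta .
\label{eq:typ}
\end{equation}

Let $G=\bigcup_{X\in\F}G_X$. Put $\Gamma_Y=G$ for $Y\in\F$, and $\Gamma_Y=G_\emptyset$ for $Y\in\F'\setminus\F$. We say that $x$ and $z$ \emph{collide}, $x\sim z$, if for some $Y\in\F'$ they both lie in $\Gamma_Y$ and agree outside $Y$. In particular, $x\sim x$ for $x\in G$. The sampling probability will be
\begin{equation}
\mu(x)=M\max_{Y\in\F'}\ind_{\Gamma_Y}(x)\,p(x_{Y^c}),
\end{equation}
which is positive precisely on $G$.

\begin{lemma}\label{lem:coll}
For $Y,Y'\in\F'$ one has $S((Y\cup Y')^c)\ge n'$. Moreover, for every $x$,
\begin{equation}
2^nT\sum_{z\sim x}\mu(z)\le\eta .
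\label{eq:coll}
\end{equation}
In particular, $\mu\le1$.
\end{lemma}

\begin{proof}
Introduce the additive set functions
\[
\alpha_X(Z)=|Z\cap X|+S(Z\setminus X),\qquad\beta_X(Z)=S_\infty(Z\cap X)+S(Z\setminus X).
\]
Then $\alpha_X\ge\beta_X$ and $D(X,Y)=\beta_X(Y^c)-\alpha_X(Y)$. Suppose that $D(X,Y)\ge n'$ and $D(X,Y')\ge n'$. In the sum of these inequalities, modes lying in exactly one of $Y$, $Y'$ contribute $\beta_X-\alpha_X\le0$. Therefore
\begin{equation}
\beta_X((Y\cup Y')^c)-\alpha_X(Y\cap Y')\ge n'.
\label{eq:avg}
\end{equation}
The case $X=\emptyset$ proves the first claim.

Next, $\sum_{z\sim x}\mu(z)/M$ is at most the sum of $p(z_{Y^c})$ over $Y,Y'\in\F'$ and over those $z\in\Gamma_Y\cap\Gamma_{Y'}$ which agree with $x$ outside $Y'$. The set $\Gamma_Y\cap\Gamma_{Y'}$ is a union of sets $G_X$ for which (\ref{eq:avg}) holds: all $X\in\F$ occur if $Y,Y'\in\F$, and only $X=\emptyset$ otherwise. On $G_X$, the string $z_{Y\cap Y'}$ takes at most $2^{\alpha_X(Y\cap Y')+\Delta}$ values, and
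\[
p(z_{Y^c})\le p(z_{Y'\setminus Y})\,2^{-\beta_X((Y\cup Y')^c)+\Delta}.
\]
Summing over $z_{Y'}$, we see that each of the at most $8^L$ triples $(X,Y,Y')$ contributes at most $2^{2\Delta-n'}$. The left side of (\ref{eq:coll}) is thus at most $TM8^L2^{-2\sqrt{N\Lambda}}\le2^{17\Lambda-32\Lambda}\le\eta$.
\end{proof}

\paragraph{Marginals.}
We work with real functions of $x$, and take the norms $\|\cdot\|_1$ and $\|\cdot\|_2$ with respect to $p$. Functions also act as multiplication operators on $L^2(p)$, with operator norm $\|\cdot\|$. Let $\E_X$ be the conditional expectation given $x_X$. These are orthogonal projectors, and $\E_X\E_Y=\E_{X\cap Y}$. Let $P$ be the orthogonal projector onto the sum of the ranges of $\E_X$, $X\in\F$. The Efron--Stein decomposition \cite{ES} and commutativity give
\begin{equation}
P=\sum_{X\in\F}\sum_{Y\subset X}(-1)^{\#(X\setminus Y)}\E_Y,\qquad P\le\sum_{X\in\F}\E_X,
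\label{eq:P}
\end{equation}
where $\#$ counts bins. The first sum has at most $3^L$ terms. Our aim is $Pu_q=1$, which says that $u_qp$ has Hawking's marginals on all $X\in\F$.

To impose parity we use $\chi_q(x)=(-1)^{\sum_jq_j+\sum_ix_i}$. The binary entropy obeys $S(\{i\})\le2\sqrt{p_i(0)p_i(1)}=\sin2\Omega_i$. Hence, by Lemma \ref{lem:coll} and the Cauchy--Schwarz inequality, for $X,Y\in\F'$,
\begin{equation}
|\E_{X\cup Y}\chi_q|=\prod_{i\notin X\cup Y}|\cos2\Omega_i|\le\exp\Bigl[-\frac12\sum_{i\notin X\cup Y}S(\{i\})^2\Bigr]\le e^{-n'^2/(2N)}\le9^{-L}\eta .
\label{eq:parity}
\end{equation}
Since $\E_X\chi_q\E_Y=\E_X(\E_{X\cup Y}\chi_q)\E_Y$, Eq.~(\ref{eq:P}) shows that $P\chi_qP$ has norm at most $\eta$, both on $L^2$ and on $L^\infty$.

\paragraph{Sampling.}
Go through the triples $(q,t,x)$, with $q\in\{0,1\}^n$, $1\le t\le T$ and $x\in G$, in lexicographic order. For each of them draw an independent bit $\xi_{qt}(x)$, equal to $1$ with probability $\mu(x)$. Put $f_{qt}(x)=1$ if $x$ collides with no configuration of an earlier triple whose bit was $1$, and $f_{qt}(x)=0$ otherwise. A triple is \emph{kept} if $f_{qt}(x)\xi_{qt}(x)=1$. By construction, the configurations of two different kept triples never collide. Define
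\[
w_{qt}=(1+\chi_q)f_{qt}\,\xi_{qt}/\mu,\qquad\zeta_{qt}=(1+\chi_q)f_{qt}\,(\xi_{qt}/\mu-1),
\]
with $f_{qt}=w_{qt}=\zeta_{qt}=0$ outside $G$. The function $w_{qt}\ge0$ is supported on kept configurations with the parity of $q$, and everywhere
\begin{equation}
w_{qt}-1=\zeta_{qt}-(1+\chi_q)(1-f_{qt})+\chi_q .
\label{eq:split}
\end{equation}
Finally, define functions in the range of $P$ by
\begin{equation}
g_{q1}=1,\qquad g_{q,t+1}=1+2P\bigl[(1-w_{qt})g_{qt}\bigr].
\label{eq:rec}
\end{equation}
Note that $f_{qt}(x)$ and the whole function $g_{qt}$ are known before $\xi_{qt}(x)$ is drawn.

\begin{lemma}\label{lem:sample}
With positive probability, for all $q$, $t$, $X\in\F$ and $Y\in\F'$,
\begin{equation}
\E_X(1-f_{qt}\ind_{G_X})\le3\eta,\qquad
\|\E_Y(\ind_{\Gamma_Y}\zeta_{qt}g_{qt})\|_\infty\le\eta\|g_{qt}\|_\infty,\qquad
\|P\zeta_{qt}P\|\le\eta .
\label{eq:three}
\end{equation}
\end{lemma}

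\begin{proof}
We use the matrix Freedman inequality \cite[Theorem 1.2]{Tropp} in the following form. Consider a martingale of Hermitian matrices of size at most $2^N$ (scalars included), starting at zero. Suppose that each increment, and also the sum of the conditional second moments of the increments, has norm at most $\delta$. Then the final value has norm greater than $\eta$ with probability at most
\begin{equation}
2^{N+1}\exp\Bigl[-\frac{\eta^2/2}{\delta+\delta\eta/3}\Bigr]\le2^{N+1}e^{-J^2}.
\label{eq:Freedman}
\end{equation}
The last step uses $\eta^2/\delta=4^\Lambda\ge4J^2$.

For the first bound, fix $X$ and a value of $x_X$. Let $v(z)$ be the conditional $p$-probability that $x\in G_X$ and $x\sim z$. A collision through $Y$ fixes $x$ on $(X\cup Y)^c$, where it is typical. So Lemma \ref{lem:coll} gives $v\le2^{L+\Delta-n'}\le\delta$. By (\ref{eq:coll}), the sum $\sum_{q,t,z}\xi_{qt}(z)v(z)$ of independent terms has mean at most $\eta$, and hence variance at most $\delta\eta$. Except with the probability (\ref{eq:Freedman}), it is therefore at most $2\eta$. This sum bounds $\E_X[(1-f_{qt})\ind_{G_X}]$ for all $q$ and $t$. Adding (\ref{eq:typ}) gives the claim.

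For the second bound, fix $q$, $t$, $Y$ and a value of $x_Y$. Take the increments $p(x_{Y^c})\zeta_{qt}(x)g_{qt}(x)/\|g_{qt}\|_\infty$, where $x\in\Gamma_Y$ has this value of $x_Y$ (and $0/0=0$). Since $\mu(x)\ge Mp(x_{Y^c})$, they are bounded by $2/M$, and their conditional variances sum to at most $4/M\le\delta$.

For the third bound, write $P\zeta_{qt}P=\sum_{x\in G}\zeta_{qt}(x)\Pi_x$, where $\Pi_x=P\ind_{\{x\}}P\ge0$ and $\sum_x\Pi_x=P$. By (\ref{eq:P}), for $x\in G$,
\[
\|\Pi_x\|\le\Tr(\ind_{\{x\}}P)\le\sum_{X\in\F}p(x_{X^c})\le2^L\mu(x)/M .
\]
The increments thus have norm at most $2^{L+1}/M$. Their conditional second moments sum to at most $\sum_{x\in G}4\Pi_x^2/\mu(x)\le(2^{L+2}/M)P\le\delta P$.

We have used at most $3T2^{n+L+N}\le2^{3N}$ martingales, and $2^{4N+1}e^{-J^2}<1$.
\end{proof}

\paragraph{Exact weights.}
Fix an outcome satisfying (\ref{eq:three}), and suppress the index $q$. Applying (\ref{eq:P}) and (\ref{eq:three}) to the first two terms of (\ref{eq:split}), and the bound on $P\chi P$ to the third, we get
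\[
\|P[(w_t-1)g_t]\|_\infty\le(3^L\eta+6\cdot3^L\eta+\eta)\|g_t\|_\infty\le2^{-3\Lambda-2}\|g_t\|_\infty .
\]
Induction in (\ref{eq:rec}) now yields
\begin{equation}
\|g_t-1\|_\infty\le2^{-3\Lambda},\qquad t=1,\ldots,T+1 .
\label{eq:g}
\end{equation}
Also, (\ref{eq:rec}) reads $P(w_tg_t)=g_t-(g_{t+1}-1)/2$, so that the following sum telescopes:
\begin{equation}
P\sum_{t=1}^T2^{-t}w_tg_t=1-\gamma,\qquad\gamma=2^{-T-1}(1+g_{T+1}).
\label{eq:tel}
\end{equation}

It remains to remove $\gamma$. Multiplication by $F=1-f_1$ is an orthogonal projector, whence
\[
\|PFP\|=\|FPF\|\le\sum_{X\in\F}\|F\E_XF\|=\sum_{X\in\F}\|\E_XF\E_X\|\le3\cdot2^L\eta .
\]
By (\ref{eq:split}), $\|Pw_1P-P\|\le2\eta+6\cdot2^L\eta\le1/2$. So there is an $h$ in the range of $P$ with $P(w_1h)=\gamma$ and $\|h\|_2\le2\|\gamma\|_2\le3\cdot2^{-T}$. As $p(x)\ge2^{-J}$, we have $\|h\|_\infty\le3\cdot2^{J/2-T}\le\eta$. Consequently
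\begin{equation}
u=w_1\Bigl(\frac12+h\Bigr)+\sum_{t=2}^T2^{-t}w_tg_t
\label{eq:u}
\end{equation}
is nonnegative, and satisfies $Pu=1$ exactly.

Insert these functions $u=u_q$ in (\ref{eq:V}), and let $\mathcal{O}=\ket{y}\bra{y'}$ act on $X\in\F$. A nonzero term of $\bra{q}V^\dagger\mathcal{O}V\ket{q'}$ requires kept triples, with labels $q$ and $q'$, whose configurations agree outside $X$. Such configurations collide, so the two triples coincide. Hence
\begin{equation}
\bra{q}V^\dagger\mathcal{O}V\ket{q'}=\delta_{qq'}\delta_{yy'}\,p(y)\,(\E_Xu_q)(y)=\delta_{qq'}\delta_{yy'}\,p(y).
\label{eq:KL}
\end{equation}
This is (\ref{eq:thermal}). The case $X=\emptyset$ shows that $V$ is an isometry, and $V$ preserves parity by the definition of $w_{qt}$. Since the off-diagonal terms vanish one by one, the signs of anticommuting modes do not affect (\ref{eq:KL}).

\paragraph{Larger sets.}
Let $Y\in\F'\setminus\F$. From $w_t=\zeta_t+(1+\chi)f_t$, together with (\ref{eq:three}), (\ref{eq:g}) and (\ref{eq:parity}), we obtain
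\[
\|\E_Y(\ind_{G_\emptyset}w_tg_t)-1\|_1\le2\eta+2(2^{-3\Lambda}+3\eta)+\eta .
\]
The mean of $w_1$ is at most $\|Pw_1P\|\le3/2$, so $\|w_1h\|_1\le2\eta$. Also $2^{-T}\le\eta$. Therefore
\[
\|\E_Y(\ind_{G_\emptyset}u_q)-1\|_1\le\epsilon:=3\cdot2^{-3\Lambda}\quad\text{for all }q.
\]
Let $V'$ be given by (\ref{eq:V}) with the sum restricted to $G_\emptyset$. The $u_q$ have disjoint supports, so $\|V-V'\|^2\le\epsilon$. The first equality in (\ref{eq:KL}) holds for $V'$ on $Y$, with $u_q$ replaced by $\ind_{G_\emptyset}u_q$. Hence the output of $V'$ on $RY$ is within $\epsilon$ of $\rho_R\otimes\tau_Y$ in trace norm. For $V$ the distance is at most $\epsilon+2\sqrt\epsilon\le2^{-\Lambda}$. This completes the proof of Theorem \ref{thm:exist}.

\section{Optimality}\label{sec:opt}

It is known that exact hiding of quantum information can be governed by the min-entropy \cite{Lie}. In our setting the obstruction is that, after even the most atypical outcome on $X$, every other mode must still look thermal.

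\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\bar p(x)=2^{-n}\sum_q|\bra{x}V\ket{q}|^2$, and write $V\ket{q}=\sum_y\sqrt{p(y)}\ket{y}_Y\ket{\phi_{qy}}_{Y^c}$. Thermality on $Y$ says that the vectors $\ket{\phi_{qy}}$ are orthonormal. By Bessel's inequality,
\begin{equation}
\sum_{x_Y}\frac{\bar p(x)}{p(x_Y)}\le2^{-n}\quad\text{for every }x_{Y^c}.
\label{eq:Bessel}
\end{equation}
Let $W=(X\cup Y)^c$, and let $z$ be a most probable configuration of $X\setminus Y$, so that $p(z)=2^{-S_\infty(X\setminus Y)}$. On the configurations with $x_{X\setminus Y}=z$, define
\[
\nu(x)=2^{-|X\cap Y|}\frac{\bar p(x)}{p(x_X)},\qquad\omega(x)=2^np(x_W)\frac{\bar p(x)}{p(x_Y)} .
\]
By thermality on the sets $X\cup\{i\}$, $\nu$ is a probability distribution under which each mode $i\notin X$ has the distribution $p_i$. By (\ref{eq:Bessel}), $\sum_x\omega(x)\le1$. Gibbs' inequality then gives
\[
0\le\sum_x\nu(x)\log\frac{\nu(x)}{\omega(x)}=-n-|X\cap Y|+\sum_x\nu(x)\log\frac{p(x_{Y\setminus X})}{p(z)\,p(x_W)} .
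\]
Apart from the constant $-\log p(z)$, the last logarithm is a sum of single-mode terms outside $X$. The right side therefore equals
\[
-n-|X\cap Y|-S(Y\setminus X)+S_\infty(X\setminus Y)+S(W)=D(X,Y)-n.\qedhere
\]
\end{proof}

Let us compare the two theorems for arbitrary angles. Suppose that each bin has at most $B$ modes, and let $\F^+$ consist of the members of $\F$ enlarged by at most one bin. Adding a mode to $X$ lowers $D(X,Y)$ by at most $1$, and adding a mode to $Y$ lowers it by at most $2$. Thus $C(\F^+)\ge C(\F)-3B$, and thermality on all of $\F^+$ is
\begin{equation}
\text{possible for }\ n\le C(\F)-3B-16\sqrt{N\Lambda},\qquad\text{impossible for }\ n>C(\F).
\end{equation}
The gap is $o(N)$ whenever $B$, $L$ and $\log J$ are $o(N)$.

One may also let $\F$ consist of all unions of at most $k$ bins, with $B=\lceil(N/k)^{2/3}\rceil$ and $L=\lceil N/B\rceil$. Then $C(\F)\ge S_{\rm rad}-3kB$. Provided that $\log J=O(N^{1/3})$, \emph{every} set of $k$ modes can therefore be made exactly thermal for $n\le S_{\rm rad}-O(k^{1/3}N^{2/3})$. By Theorem \ref{thm:bound}, thermality of single modes already requires $n\le S_{\rm rad}$. So removing all correlations among any $o(N)$ modes costs only $o(N)$ further qubits.

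\begin{proof}[Proof of the Corollary]
For necessity, recall from Section \ref{sec:unit} that $2\ell\le N$. Let $Y$ be the first $\ell$ modes, and let $X$ be either the first or the last $\ell-1$ modes. Each $X\cup\{i\}$ consists of at most two intervals. Theorem \ref{thm:bound} gives $n\le sN-(1+s)\ell+O(1)$ in the first case, and $n\le sN-(3s-s_\infty)\ell+O(1)$ in the second.

For sufficiency, let $d$ be the period. Take consecutive bins of $B=d\lceil(N/k)^{2/3}\rceil$ modes, the last one possibly shorter. Let $\F$ contain all unions of bins with at most $\ell+2kB$ modes. Every required set lies in a member of $\F$. For $X,Y\in\F$,
\[
D(X,Y)=sN-2s|Y|-(1-s)|X\cap Y|-(s-s_\infty)|X\setminus Y|+O(1),
\]
so $C(\F)\ge sN-\kappa(\ell+2kB)-O(1)$. Here $J=O(N)$. With $\Lambda=L+\log J$, both $kB$ and $\sqrt{N\Lambda}$ are $O(k^{1/3}N^{2/3})$, and Theorem \ref{thm:exist} applies.
\end{proof}

\section{Final remarks}

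The stationary model just constructed, with $k=o(N)$, has a Page curve. Let the black hole be maximally entangled with $R$, and let $\Sigma_i$ be the entropy of the first $i$ outgoing modes. Then $\Sigma_0=0$ and $\Sigma_N=n$. Since single modes are thermal, subadditivity and the Araki--Lieb inequality give $|\Sigma_i-\Sigma_{i-1}|\le S(\{i\})$. Let $Y$ be the longest final block of bins belonging to $\F'$, and put $i_*=N-|Y|=(N+n/s)/2+o(N)$. By purity, Theorem \ref{thm:exist} and Fannes' inequality, $\Sigma_{i_*}=n+s|Y|+o(N)=si_*+o(N)$. These three values and the bound on the slope force
\begin{equation}
\Sigma_i=\min\{si,\;n+s(N-i)\}+o(N).
\end{equation}
This is the curve known for random codes \cite{Page,Venkatesh}. Our approximate statement concerns unions of bins and independent modes, whereas that of \cite{Venkatesh} covers arbitrary subsets and interacting systems.

The use of fermions in \cite{Broda} turns out to matter. Consider finitely many modes with thermal states $\tau_i$ of finite entropy, and let the first be an untruncated bosonic mode, so that $\tau_1$ has infinite rank. Then no pure state has the marginals $\tau_1\otimes\tau_i$ for all $i\ne1$. Indeed, conditioning on the occupation number of the first mode would give infinitely many orthonormal states of the other modes, each with single-mode marginals $\tau_i$. Subadditivity, applied to an equal mixture of $K$ of them, would give $\log K\le-\sum_{i\ne1}\Tr\tau_i\log\tau_i$ for every $K$. In particular, the two-mode correlations found in \cite{Aurell} cannot be removed completely by giving up Gaussianity.

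The condition $k\ge2$ in the Corollary is needed. For $n=0$, even $N$ and equal angles, one can put $c_i$ and $c_{i+N/2}$ in the state (\ref{eq:H}), in the manner of the antipodal pair states of \cite{Chiba}. Every single interval of $N/2$ modes is then thermal, although suitable pairs of modes are perfectly correlated. At the other extreme, when $k$ is proportional to $N$, our two bounds do not meet.

Finally, the construction remains a toy model. The isometry $V$ comes from a random choice, and we do not claim that it can be implemented efficiently. As in \cite{Broda}, the later operators $U_i$ couple the black hole to an outgoing mode and are not small corrections, in agreement with \cite{Mathur}. Energy conservation is not imposed. Moreover, $\ell_{\rm exact}$ is sensitive to rare events, and so to the number of nearly empty modes which are required to be thermal. Within these limits, unitarity forces no correction at all to Hawking's predictions for up to $\ell_{\rm exact}-o(N)$ modes collected in $k=o(N)$ windows, while beyond $\ell_{\rm exact}+O(1)$ some correction is unavoidable.

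\begin{thebibliography}{99}
\bibitem{Hawking} S.~W. Hawking, Particle creation by black holes, Commun. Math. Phys. 43, 199 (1975).
\bibitem{Harlow} D. Harlow, Jerusalem lectures on black holes and quantum information, Rev. Mod. Phys. 88, 015002 (2016).
\bibitem{Marolf} D. Marolf, The black hole information problem: past, present, and future, Rept. Prog. Phys. 80, 092001 (2017).
\bibitem{Mathur} S.~D. Mathur, The information paradox: a pedagogical introduction, Class. Quant. Grav. 26, 224001 (2009).
\bibitem{Giddings} S.~B. Giddings, Models for unitary black hole disintegration, Phys. Rev. D 85, 044038 (2012).
\bibitem{Avery} S.~G. Avery, Qubit models of black hole evaporation, JHEP 01, 176 (2013).
\bibitem{OP} K. Osuga and D.~N. Page, Qubit transport model for unitary black hole evaporation without firewalls, Phys. Rev. D 97, 066023 (2018).
\bibitem{Broda} B. Broda, Unitary toy qubit transport model for black hole evaporation, Eur. Phys. J. C 80, 418 (2020), arXiv:1911.08295.
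\bibitem{Broda2} B. Broda, Fermionic model of unitary transport of qubits from a black hole, arXiv:2007.07536.
\bibitem{Broda3} B. Broda, Causal unitary qubit model of black hole evaporation, arXiv:2104.14901; Unitary (semi)causal quantum-circuit representation of black hole evaporation, arXiv:2310.04744.
\bibitem{Ballav} S. Ballav, W.-Y. Wen and C.-H. Tai, A quantum circuit model of black hole evaporation with tunable semi-causality violation, arXiv:2511.14350.
\bibitem{Lu} Y.-C. Lu, T. Hsieh and D.-S. Lee, Entanglement and firewalls in quantum circuit model of black hole evaporation, arXiv:2606.21181.
\bibitem{Page} D.~N. Page, Information in black hole radiation, Phys. Rev. Lett. 71, 3743 (1993).
\bibitem{Feng} K. Feng, L. Jin, C. Xing and C. Yuan, Multipartite entangled states, symmetric matrices and error-correcting codes, arXiv:1511.07992.
\bibitem{Shi} F. Shi, M.-S. Li, L. Chen and X. Zhang, $k$-uniform states and quantum information masking, arXiv:2009.12497.
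\bibitem{Aurell} E. Aurell, L. Hackl, P. Horodecki, R.~H. Jonsson and M. Kieburg, Random pure Gaussian states and Hawking radiation, arXiv:2311.10562.
\bibitem{Venkatesh} A. Venkatesh, R.~R. Allen, S. Pilatowsky-Cameo, B. Ye and S. Choi, Quantum thermalization achieves optimal approximate quantum error correction, arXiv:2609.04121.
\bibitem{Cerf} N.~J. Cerf and R. Cleve, Information-theoretic interpretation of quantum error-correcting codes, arXiv:quant-ph/9702031.
\bibitem{Grassl} M. Grassl, F. Huber and A. Winter, Entropic proofs of Singleton bounds for quantum error-correcting codes, arXiv:2010.07902.
\bibitem{Zurek} W.~H. Zurek, Entropy evaporated by a black hole, Phys. Rev. Lett. 49, 1683 (1982).
\bibitem{Schon} C. Sch\"on, E. Solano, F. Verstraete, J.~I. Cirac and M.~M. Wolf, Sequential generation of entangled multiqubit states, Phys. Rev. Lett. 95, 110503 (2005).
\bibitem{KLV} E. Knill, R. Laflamme and L. Viola, Theory of quantum error correction for general noise, Phys. Rev. Lett. 84, 2525 (2000).
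\bibitem{MO} R. Movassagh and Y. Ouyang, Constructing quantum codes from any classical code and their embedding in ground space of local Hamiltonians, arXiv:2012.01453.
\bibitem{EAB} D. Elimelech, V.~V. Albert and A. Barg, Theory of approximate quantum error correction and the error-set model, arXiv:2607.22995.
\bibitem{CM} A. Cohen and G. Migliorati, Optimal weighted least-squares methods, SMAI J. Comput. Math. 3, 181 (2017).
\bibitem{Gross} D. Gross, Recovering low-rank matrices from few coefficients in any basis, IEEE Trans. Inf. Theory 57, 1548 (2011).
\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance, Ann. Statist. 9, 586 (1981).
\bibitem{Tropp} J.~A. Tropp, Freedman's inequality for matrix martingales, Electron. Commun. Probab. 16, 262 (2011).
\bibitem{Lie} S.~H. Lie, S. Choi and H. Jeong, The min-entropy as a resource for one-shot private state transfer, quantum masking and state transition, arXiv:2010.14796.
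\bibitem{Chiba} Y. Chiba and Y. Yoneta, Exact thermal eigenstates of nonintegrable spin chains at infinite temperature, Phys. Rev. Lett. 133, 170404 (2024).
\end{thebibliography}

\end{document}
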